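\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Normal form and complete set of linear relations for dimensionally regulated one-loop Feynman integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear relations, with coefficients rational in the dimension $D$, among one-loop Feynman integrals with four-dimensional external momenta. The integrals may come from different diagrams and have any number of legs, any real squared masses and any real kinematics, however exceptional. Each integral has a finite expansion in an explicit set of functions, and we prove that these functions are linearly independent. The expansion is therefore unique. It follows that an $N$-point integral can be expressed through integrals with fewer propagators, even with unrelated kinematics, only if its Gram or Cayley determinant vanishes. We then prove that every linear relation follows from integration by parts and dimension shifts, provided auxiliary integrals with at most six propagators are admitted. This establishes at one loop the conjectured completeness of these identities.
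\end{abstract}

\section{Introduction}

Radiative corrections to multiparticle processes involve large numbers of one-loop integrals. In practice they are rewritten in terms of a few scalar integrals before anything is evaluated. How far this rewriting can be carried determines how much analytic work remains, and also whether cancellations between diagrams become visible.

Tensor decomposition \cite{pv,davy} and recursion relations \cite{rec} accomplish the reduction for generic momenta. Duplan\v ci\'c and Ni\v zi\'c \cite{dn} extended it to arbitrary kinematics. They showed that a propagator can be removed whenever one of two kinematic determinants vanishes. For massless lines they arrived at eight fundamental integrals, once the six-dimensional pentagon is dropped as $D\to4$. Numerically stable schemes followed \cite{stable}.

The integrals left by these methods are not independent. Geometrical splitting \cite{dd} and Tarasov's functional equations \cite{tar08,tar15} relate integrals with different masses and momenta. They express a generic $N$-point integral through functions of only $N$ variables \cite{tar19,tar22}. The same splitting underlies the recent expansions to all orders in the regulator \cite{dm}. Tarasov proposed to look for a universal basis in this way \cite{tar15}, and reported finding no further reduction in the number of variables \cite{tar22}.

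These works construct relations, but do not show that the list is exhausted. Abreu, Britto, Duhr and Gardi state as a conjecture that all linear relations come from integration by parts (IBP) and dimension shifts, and they treat this as open even at one loop \cite{abdg}. For a single family with indeterminate propagator powers, the relations are described by parametric annihilators \cite{bbkp}. That description does not cover relations between different families at integer powers.

In this paper we settle the question for relations that hold identically in $D$ and have coefficients in the field $\CC(D)$ of rational functions. We obtain a unique normal form for every one-loop integral (Theorem~\ref{thm1}) and the converse of the reducibility criterion of Ref.~\cite{dn} (Corollary~\ref{cor}). We also prove that the recursion relations are complete (Theorem~\ref{thm2}). No genericity is assumed, so infrared divergent integrals and collinear momenta are included.

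Section 2 fixes the notation, and Sec.~3 recalls the recursion relations. In Sec.~4 we derive the expansion, and in Sec.~5 we show that it is unique. Completeness is proved in Sec.~6, and Sec.~7 summarizes the results and their scope. Appendix A proves an algebraic lemma. Appendix B contains two examples.

\section{Definitions and general properties}

A \emph{family} is given by momenta $r_1,\dots,r_N$ and real squared masses $m_i^2$ of either sign. Its integrals depend only on the Cayley matrix
\begin{equation}
Y_{ij}=\tfrac12\left[m_i^2+m_j^2-(r_i-r_j)^2\right],
\end{equation}
so we identify the family with $Y$. Until Sec.~6, $Y$ may be any real symmetric matrix. For positive integers $\nu_i$ with sum $|\nu|$ we put
\begin{align}
I_Y(D;\nu)&=\int\frac{\rd^Dl}{\ri\pi^{D/2}}\prod_{i=1}^N\left[m_i^2-(l+r_i)^2-\ri0\right]^{-\nu_i}\nonumber\\
&=\Gamma(|\nu|-D/2)\int_\Delta\rd y\prod_{i=1}^N\frac{y_i^{\nu_i-1}}{\Gamma(\nu_i)}\,(F-\ri0)^{D/2-|\nu|}.\label{def}
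\end{align}
Here $F=y^TYy$, and $\Delta$ is the simplex $y_i\ge0$ with the measure $\delta(1-\sum y_i)\prod\rd y_i$. The last integral converges for large ${\rm Re}\,D$, and the dimensionally regulated integral is its meromorphic continuation. It is therefore enough to study identities for large ${\rm Re}\,D$. Tensor integrals are combinations of the $I_Y(D+2k;\nu)$ \cite{davy} and need no separate treatment.

An index $\nu_i=0$ means that the $i$-th propagator is deleted, and an integral without propagators is zero. We write $Y^{(i)}$ and $Y^{(ij)}$ for the subfamilies with the indicated propagators deleted. We also set
\[
J_Y=I_Y(D;1,\dots,1),\qquad n=N-1 .
\]

On the $n$-dimensional space $V_Y=\{v\in\RR^N:\sum v_i=0\}$ one has $v^TYv=(\sum v_ir_i)^2$. We call this the Gram form. The family is \emph{regular} if the Gram form is nondegenerate, and \emph{singular} otherwise. A family with $N=1$ is regular. For a regular family the system
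\begin{equation}
Yz=\rho\,\mathbf 1,\qquad \sum\nolimits_i z_i=1,\qquad \mathbf 1=(1,\dots,1)^T,\label{centre}
\end{equation}
has a unique solution $(z,\rho)$, and $\rho=0$ exactly when $\det Y=0$. We call $Y$ \emph{fundamental} if it is regular and $\rho\ne0$. This is Case I of Ref.~\cite{dn}.

We shall work with the proper time $\tau$ and the operator $\theta=\tau\,\rd/\rd\tau$. Let $\mathcal E$ be the span of the functions $\tau^k\int e^{-\tau u}\rd\mu(u)$, where $k\in\ZZ$ and $\mu$ is a finite complex measure of compact support on $\RR$. Define
\begin{equation}
\cM\Big[\tau^k\!\int e^{-\tau u}\rd\mu(u)\Big](D)=\Gamma(k-D/2)\int(u-\ri0)^{D/2-k}\rd\mu(u).\label{mellin}
\end{equation}

\begin{lemma}\label{lemM}
Equation (\ref{mellin}) defines a linear map on $\mathcal E$, and
\begin{equation}
\cM[\tau f](D)=\cM[f](D-2),\qquad \cM[\theta f]=\tfrac D2\,\cM[f].\label{inter}
\end{equation}
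If $\cM[f]=0$, then $f$ is a Laurent polynomial in $\tau$.
\end{lemma}

\begin{proof}
Both formulas in (\ref{inter}) are checked directly on (\ref{mellin}). By the first, we may assume that all powers $k$ in a given expression for $f$ are nonnegative. Then $f=\langle T,e^{-\tau u}\rangle$ for the compactly supported distribution $T=\sum_k\partial^k\mu_k$. The right-hand sides of (\ref{mellin}) add up to $\Gamma(-D/2)\langle T,(u-\ri0)^{D/2}\rangle$. Since $f$ determines $T$, the map is well defined. If $\cM[f]=0$, then $\langle T,u^j\rangle=0$ for all large integers $j$, so the Taylor series of the entire function $f$ terminates.
\end{proof}

In this notation
\begin{equation}
I_Y(D;\nu)=\cM[\tau^{|\nu|}g_\nu],\qquad g_\nu(\tau)=\int_\Delta\rd y\prod_i\frac{y_i^{\nu_i-1}}{\Gamma(\nu_i)}\,e^{-\tau F}.
\end{equation}
For unit powers we write $g_Y$ instead of $g_\nu$.

\section{Recursion relations}

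The material of this section is known \cite{rec,dn}. We record it in the form needed later.

Let $e_i$ be the $i$-th unit vector. The divergence theorem on $\Delta$ for the vector field $y-e_i$, and the identity $\sum y_j=1$, give
\begin{equation}
(2\theta+|\nu|-1)g_\nu+2\tau\sum_jY_{ij}\nu_jg_{\nu+e_j}=g_{\nu-e_i},\qquad \sum_j\nu_jg_{\nu+e_j}=g_\nu.\label{stokes}
\end{equation}
Applying $\cM$, we obtain
\begin{align}
2\sum_jY_{ij}\nu_jI_Y(D;\nu+e_j)+(D-1-|\nu|)I_Y(D;\nu)&=I_Y(D-2;\nu-e_i),\label{R1}\\
\sum_j\nu_jI_Y(D;\nu+e_j)&=I_Y(D-2;\nu).\label{R2}
\end{align}
Equation (\ref{R2}) is the dimension shift. Given (\ref{R2}), Eq.~(\ref{R1}) is the IBP identity for the vector $l+r_i$.

Let $z$ be any vector with $Yz=C\mathbf 1$, and put $z_0=\sum z_i$. Contracting (\ref{R1}) with $z$ gives
\begin{equation}
2C\,I_Y(D-2;\nu)+z_0(D-1-|\nu|)I_Y(D;\nu)=\sum_iz_iI_Y(D-2;\nu-e_i).\label{R3}
\end{equation}
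The same contraction of (\ref{stokes}) at unit powers reads
\begin{equation}
\left[z_0(2\theta+n)+2C\tau\right]g_Y=\sum_iz_i\,g_{Y^{(i)}}.\label{R3t}
\end{equation}

Now regard the $I_Y(D+2k;\nu)$, $k\in\ZZ$, as formal symbols. We call a linear relation among them \emph{derivable} if it is a $\CC(D)$-linear combination of relabellings of propagators and of Eqs.~(\ref{R1}) and (\ref{R2}) with $D$ shifted by even integers.

\begin{lemma}\label{lemred}
Up to derivable relations, every $I_Y(D+2k;\nu)$ is a $\CC(D)$-linear combination of the $J_{Y'}$, where $Y'$ runs over the fundamental subfamilies of $Y$, including $Y$ itself if it is fundamental.
\end{lemma}

\begin{proof}
By induction on $N$ we may discard all integrals with a deleted propagator. Choose $z\neq0$ with $C=0$ if $\det Y=0$, and with $C=1$ otherwise.

If exactly one of $C$ and $z_0$ vanishes, (\ref{R3}) lowers $|\nu|$. If both vanish, say with $z_1\ne0$, then (\ref{R3}) at $\nu+e_1$ lowers $\nu_2+\dots+\nu_N$. In these cases repeated use deletes a propagator in every term.

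If neither vanishes, $Y$ is fundamental. Solving (\ref{R1}) for the $I_Y(D;\nu+e_j)$ then lowers all powers to one, and (\ref{R3}) shifts the dimension in either direction.
\end{proof}

\section{Decomposition into chain functions}

\subsection{The chain functions}

A \emph{word} $w$ is a list of real numbers $\rho_0,\dots,\rho_k$ in which neighbours are separated by a comma or a semicolon. We put $d_j=1$ if the separator before $\rho_j$ is a comma, and $d_j=2$ if it is a semicolon. We require $\rho_j\ne\rho_{j-1}$ whenever $d_j=1$ or $j=k$. The \emph{level} of $w$ is $n=\sum d_j$. The associated \emph{chain function} is
\begin{equation}
Z_w(D)=\Gamma(k+1-D/2)\!\!\int\limits_{1\ge x_1\ge\dots\ge x_k\ge0}\ \prod_{j=1}^k\frac{\rd x_j}{x_j^{d_j/2}}\,(L_w-\ri0)^{D/2-k-1},\label{Z}
\end{equation}
where $L_w=\rho_0+\sum_j(\rho_j-\rho_{j-1})x_j$. If $d_k=2$, we subtract from the last factor its value at $x_k=0$. For $k=0$, $Z_w$ is the one-point integral with squared mass $\rho_0$.

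With the same integration region and the same subtraction, put
\begin{equation}
f_w(\tau)=\tau^{k-n}\int\prod_{j=1}^k\frac{\rd x_j}{x_j^{d_j/2}}\,e^{-\tau L_w}.
\end{equation}
If $d_k=1$, the measure is finite, since each integration, starting from the innermost, leaves a factor $O(x^{1/2})$. If $d_k=2$, we write the subtracted factor as the integral of its $x_k$-derivative, which cancels $1/x_k$. In both cases $f_w\in\mathcal E$ and
\begin{equation}
Z_w=\cM[\tau^{n+1}f_w].\label{ZM}
\end{equation}

The substitution $\tau_j=\tau x_j$ exhibits an iterated integral:
\begin{equation}
f_w=\tau^{-n/2}e^{-\rho_0\tau}\phi_w,\qquad \phi_w=\!\!\int\limits_{\tau\ge\tau_1\ge\dots\ge\tau_k\ge0}\!\!\omega_1(\tau_1)\cdots\omega_k(\tau_k).\label{iter}
\end{equation}
With $c=\rho_{j-1}-\rho_j$, the \emph{letter} $\omega_j$ is
\begin{equation}
\alpha_c=e^{c\tau}\frac{\rd\tau}{\sqrt\tau}\quad(d_j=1),\qquad\quad \beta_c=e^{c\tau}\frac{\rd\tau}{\tau}\quad(d_j=2),
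\end{equation}
except that a final $\beta_c$ is replaced by $\beta_c-\beta_0$. A word is determined by $\rho_0$ and its letters. For $k\geq1$ we have $\phi_w=O(\tau^{1/2})$ as $\tau\to0$. If $w'$ is $w$ without its first entry, then
\begin{equation}
(\theta+\rho_0\tau+n/2)f_w=\tau^{1-d_1}f_{w'}.\label{ode}
\end{equation}
For $w=(\rho_0;\rho_1)$ the right-hand side has the additional term $-e^{-\rho_0\tau}/\tau$.

Now let $Y$ be regular with $N\ge2$, and let $(z,\rho)$ solve (\ref{centre}). Equation (\ref{R3t}) becomes
\begin{equation}
(\theta+\rho\tau+n/2)g_Y=\tfrac12\sum_iz_i\,g_{Y^{(i)}}.\label{odeY}
\end{equation}
Only subfamilies with $z_i\ne0$ contribute, and this limits how singular they can be. Fix such an index $i$. There are two cases.

\subsection{Case A: $z_i\neq0$, $Y^{(i)}$ regular}

Let $(z',\rho')$ solve (\ref{centre}) for $Y^{(i)}$, and extend $z'$ by $z'_i=0$. By (\ref{centre}), the vector $z'-z\in V_Y$ is orthogonal to $V_{Y^{(i)}}$ and has square $\rho'-\rho$. It does not lie in $V_{Y^{(i)}}$, because $z_i\neq0$. Thus $V_Y$ is the orthogonal sum of $V_{Y^{(i)}}$ and the line through $z'-z$. Since $V_Y$ is nondegenerate, $\rho'\ne\rho$.

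\subsection{Case B: $z_i\neq0$, $Y^{(i)}$ singular}

A vector $v$ in the kernel of the Gram form of $Y^{(i)}$ satisfies $v_i=0$, $\sum v_j=0$, and $(Yv)_j=C$ for all $j\ne i$ and some $C$. Hence
\[
0=v^TYz=C(1-z_i)+z_i(Yv)_i .
\]
If $C=0$, this gives $Yv=0$, and so $v=0$ by the regularity of $Y$. The kernel is therefore a line, spanned by a unique vector $v^{(i)}$ with $C=1$. Equation (\ref{R3t}) for $Y^{(i)}$ gives
\begin{equation}
2\tau\,g_{Y^{(i)}}=\sum_jv^{(i)}_jg_{Y^{(ij)}}.\label{caseB}
\end{equation}
If $v_j^{(i)}\ne0$, then $V_{Y^{(ij)}}$ is complementary to the kernel, so $Y^{(ij)}$ is regular again. The orthogonal complement of $V_{Y^{(ij)}}$ in $V_Y$ is a nondegenerate plane containing the null vector $v^{(i)}$. It therefore has signature $(1,1)$.

\subsection{The decomposition formula}

To each regular family we attach a formal sum of words $W(Y)=\sum_wc_w(Y)\,w$. For $N=1$ it is the word $(m_1^2)$. For $N\ge2$ it is
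\begin{equation}
W(Y)=\frac12\sum_{i\in{\rm A}}z_i\,\big(\rho\,,W(Y^{(i)})\big)+\frac14\sum_{i\in{\rm B}}\ \sum_{j:\,v^{(i)}_j\ne0}z_iv^{(i)}_j\,\big(\rho\,;W(Y^{(ij)})\big).\label{W}
\end{equation}
Here A and B are the sets of indices belonging to the two cases. The brackets put $\rho$ and the indicated separator in front of each word. The list $(\rho;\rho)$, for which $f_w$ would vanish, is discarded. By Case A, all remaining lists are words.

\begin{proposition}\label{propW}
For every regular family,
\begin{equation}
g_Y=\sum_wc_w(Y)f_w,\qquad J_Y=\sum_wc_w(Y)Z_w.\label{dec}
\end{equation}
Every word that occurs has level $N-1$ and first entry $\rho$, and it determines the signature of the Gram form.
\end{proposition}

\begin{proof}
The case $N=1$ is trivial. Let $N\geq2$. By induction and Eqs.~(\ref{ode})--(\ref{caseB}), the operator $\theta+\rho\tau+n/2$ gives the same result on both sides of the first formula. For $N=3$ the additional terms in (\ref{ode}) cancel, because $\sum_jv_j^{(i)}=0$. The two sides thus differ by a multiple of $\tau^{-n/2}e^{-\rho\tau}$. This multiple is zero, since both sides are $o(\tau^{-n/2})$ as $\tau\to0$. The second formula follows from (\ref{ZM}).

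By Cases A and B, each comma contributes the sign of $\rho_j-\rho_{j-1}$ to the signature, and each semicolon contributes $(1,1)$.
\end{proof}

When all subfamilies are regular, only commas occur. Equation (\ref{dec}) is then the known splitting of Refs.~\cite{dd,tar22,dm}, and $2^{-n}Z_w$ is Tarasov's integral with a minimal number of variables. That formula contains the inverse Gram determinants of all subfamilies, and Refs.~\cite{tar19,tar22} adapt it to a number of special configurations. The second sum in (\ref{W}) covers all such configurations.

\section{On the independence of the chain functions}

Let $\cA$ be the ring of functions on $\tau>0$ spanned over $\CC$ by the monomials $\tau^{j/2}e^{c\tau}$, with $j\in\ZZ$ and $c\in\RR$. These monomials are linearly independent. The next proof applies to $\cA$ the standard independence argument for iterated integrals \cite{ddms}.

\begin{lemma}\label{lemind}
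The functions $\phi_w$ belonging to distinct sequences of letters, including $\phi=1$ for the empty sequence, are linearly independent over $\cA$.
\end{lemma}

\begin{proof}
We need two properties of $\cA$.

(i) No nontrivial $\CC$-linear combination of the $\alpha_c$ ($c\ne0$) and $\beta_c$ ($c\in\RR$) equals $\rd a$ with $a\in\cA$. Different values of $c$ can be treated separately, and so can integer and half-integer powers. For $c=0$, the function $1/\tau$ is not the derivative of a sum of powers. For $c\ne0$ we would need $p'+cp=\tau^{-\gamma}$, with $\gamma=\frac12$ or $1$ and $p$ a finite sum of powers. The highest power in $p$ must be $\tau^{-\gamma}$. The lowest power is then negative, and nothing cancels its derivative.

(ii) Any nonzero $a\in\cA$ can be turned into $1$ by differentiating and by multiplying by monomials and constants. Let $\kappa$ be a monomial of $a$. The operation $a\mapsto\kappa\,(a/\kappa)'$ lowers by one the number of monomials with the same exponential as $\kappa$. It is injective on the part belonging to any other exponential. We can thus remove all exponentials but one, and then all monomials but one.

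Suppose that $\sum_ua_u\phi_u=0$ is a nontrivial relation, where $u$ runs over sequences of letters. Choose it with the smallest maximal length $\ell$, and then with the fewest terms of that length. Clearly $\ell\geq1$. The operations in (ii) turn relations into relations, and act on each coefficient of length $\ell$ separately. We may therefore assume that $a_{u_0}=1$ for some $u_0$ of length $\ell$.

The derivative of the relation has fewer terms of length $\ell$, so all its coefficients vanish. Hence the $a_u$ of length $\ell$ are constants. Let $u'$ be $u_0$ without its first letter. The coefficient of $\phi_{u'}$ in the derivative gives
\[
\rd a_{u'}+\sum_\omega a_{\omega u'}\,\omega=0 .
\]
This contradicts (i). The same is true for $\ell=1$, where the letters are $\alpha_c$ and $\beta_c-\beta_0$ with $c\ne0$.
\end{proof}

\begin{theorem}\label{thm1}
The chain functions $Z_w$ with $\rho_0\ne0$ are linearly independent over $\CC(D)$. Every one-loop $N$-point integral $I_Y(D+2k;\nu)$ has a unique finite expansion in them. Only words of level at most $N-1$ occur in this expansion.
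\end{theorem}

\begin{proof}
The expansion exists by Lemma~\ref{lemred} and Proposition~\ref{propW}. Suppose that $\sum_wp_w(D/2)Z_w=0$, where the $p_w$ are nonzero polynomials and the sum is finite and not empty. Let $n_w$ be the level of $w$. By Lemma~\ref{lemM} and Eqs.~(\ref{ZM}) and (\ref{iter}),
\begin{equation}
\sum_wp_w(\theta)\left[\tau^{1+n_w/2}e^{-\rho_0(w)\tau}\phi_w\right]=q(\tau)\label{rel}
\end{equation}
with a Laurent polynomial $q$. Take a sequence of letters $u$ of maximal length in this sum. Differentiating $\phi_w$ shortens its sequence. The coefficient of $\phi_u$ on the left is therefore the sum of
\[
p_w(\theta)\left[\tau^{1+n_w/2}e^{-\rho_0(w)\tau}\right]
\]
over the words with letters $u$. Each term is nonzero, because for $\rho_0\neq0$ every application of $\theta$ raises the highest power of $\tau$. The terms carry distinct nonconstant exponentials, so they can cancel neither each other nor $q$. This contradicts Lemma~\ref{lemind}.
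\end{proof}

The expansion is computed by solving linear systems, and no integral has to be evaluated. A proposed linear identity is true exactly when the coefficient of every word cancels. The number of independent integrals in any finite list is the rank of the matrix of their coefficients.

\begin{corollary}\label{cor}
The integral $J_Y$ is a $\CC(D)$-linear combination of one-loop integrals with fewer propagators if and only if its Gram or Cayley determinant vanishes. The other integrals may have arbitrary real kinematics and squared masses, arbitrary powers, and dimensions $D+2k$.
\end{corollary}

\begin{proof}
If $Y$ is not fundamental, apply Lemma~\ref{lemred}. If it is fundamental, then $\int_\Delta F^{2j}\rd y>0$ for all $j$, so $J_Y\neq0$. Its expansion consists of words of level exactly $N-1$. Such words do not occur for fewer than $N$ propagators.
\end{proof}

The ``if'' part is the result of Ref.~\cite{dn}. The converse shows that no linear method with rational coefficients removes more propagators, at any kinematic point. In particular, no fundamental pentagon reduces to boxes exactly in $D$.

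\section{Completeness of the recursion relations}

Theorem~\ref{thm1} decides whether a relation is true. It remains to show that a true relation is derivable. We now assume that the Gram forms have rank at most four. This covers real momenta in Minkowski space, and also real invariants that require another four-dimensional signature. The idea is to translate a relation into a dissection of polytopes.

\subsection{Families as simplices}

Let $X$ be a real vector space of dimension $n\le4$ with a nondegenerate scalar product, and let $F(x)=\rho+x^2$. Points $x_i\in X$ define a family by
\begin{equation}
r_i=x_i,\qquad m_i^2=\rho+x_i^2,\qquad Y_{ij}=\rho+x_i\cdot x_j.\label{points}
\end{equation}
If they are the vertices of an $n$-simplex $\sigma$, this family is regular, its constant in (\ref{centre}) is $\rho$, and
\begin{equation}
\int_\sigma e^{-\tau F}\rd x=n!\,{\rm vol}(\sigma)\,g_Y.\label{simplex}
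\end{equation}
Every regular family arises in this way: take $X=V_Y$ and $x_i=e_i-z$.

For an affine space $H$, let $\cP(H)$ be the complex span of the indicator functions of its full-dimensional simplices, modulo sets of measure zero. If $H$ carries a function $F$, we write $\widehat P(\tau)=\int_HP\,e^{-\tau F}$ for $P\in\cP(H)$.

Let $\cF_{n,\rho}$ be the complex span of the $f_w$ with level $n$ and first entry $\rho$, where $\rho=0$ is allowed. By Proposition~\ref{propW}, $\widehat P\in\cF_{n,\rho}$ for $P\in\cP(X)$. By Lemma~\ref{lemind}, the $f_w$ are linearly independent over the Laurent polynomials in $\tau$. The spaces $\cF_{n,\rho}$ for different $(n,\rho)$ are thus independent, even after each is multiplied by a power of $\tau$.

\begin{proposition}\label{propP}
If $P\in\cP(X)$ and $\widehat P=0$, then $P$ is a finite sum of differences $P'-hP'$, with $P'\in\cP(X)$ and $h$ in the orthogonal group $O(X)$.
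\end{proposition}

\begin{proof}
Write $P\sim0$ for the conclusion. We use induction on $n$, the case $n=0$ being trivial.

A simplex is a signed sum of the cones from the origin over its facets. Hence $P$ is a finite sum of cones over elements $P_H\in\cP(H)$, where $H=\{x:a\cdot x=1\}$ and $a\ne0$. By Witt's theorem, nonzero vectors with equal squares are related by $O(X)$. We may therefore assume that there is at most one $H$ for each value of $a^2$.

With a suitable normalization of the measure on $H$, the cone over $P_H$ contributes
\[
\int_0^1\rd\xi\,\xi^{n-1}e^{-\rho\tau(1-\xi^2)}\,\widehat P_H(\xi^2\tau)
\]
to $\widehat P$. The operator $2\theta+2\rho\tau+n$ maps this to $\widehat P_H(\tau)$. Consequently,
\begin{equation}
\sum_H\widehat P_H=0.\label{sumH}
\end{equation}

If $a^2\ne0$, then $H=a/a^2+a^\perp$, and on it $F=\rho+1/a^2+x'^2$ with $x'\in a^\perp$. Thus $\widehat P_H\in\cF_{n-1,\,\rho+1/a^2}$.

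If $a^2=0$, choose coordinates with $x_+=a\cdot x$ and $x^2=x_+x_-+v^2$. Here $v$ lies in a nondegenerate space $E$ of dimension $n-2\le2$. On $H$ we have $F=\rho+x_-+v^2$. The group $G$ of all affine isometries $v\mapsto Rv+b$ of $E$ embeds in $O(X)$ by
\[
(x_+,x_-,v)\mapsto(x_+,\;x_--2b\cdot Rv-b^2x_+,\;Rv+bx_+),
\]
and it preserves $H$. The hyperplanes of $H$ that are not parallel to the $x_-$ axis are exactly the sets $F=\lambda+(v-b)^2$, with $\lambda\in\RR$ and $b\in E$. Recording the jumps across them, we obtain a unique finite representation
\begin{equation}
P_H=\sum_{\lambda,b}P_{\lambda,b}(v)\,\Theta\big(F-\lambda-(v-b)^2\big),\qquad P_{\lambda,b}\in\cP(E),\label{jumps}
\end{equation}
where $\Theta$ is the step function. A sum of this form belongs to $\cP(H)$ exactly when it has compact support, that is, when $\sum P_{\lambda,b}=0$. This gives an exact sequence of $G$-modules,
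\begin{equation}
0\to\cP(H)\to\bigoplus_{\lambda,b}\cP(E)\to\cP(E)\to0,\label{seq}
\end{equation}
in which $G$ fixes $\lambda$ and moves $b$ as a point of $E$. Integrating (\ref{jumps}) over $x_-$ for $\tau>0$, we find
\begin{equation}
\tau\widehat P_H=\sum_\lambda\int_EQ_\lambda(v)\,e^{-\tau(\lambda+v^2)}\rd v,\qquad Q_\lambda(v)=\sum_bP_{\lambda,b}(v+b).\label{null}
\end{equation}
The term with a given $\lambda$ lies in $\cF_{n-2,\lambda}$.

Since the spaces $\cF$ are independent, (\ref{sumH}) splits. Each $\widehat P_H$ with $a^2\ne0$ vanishes, and so does each term in (\ref{null}).

For $a^2\neq0$, the induction hypothesis and the inclusion $O(a^\perp)\subset O(X)$ show that the cone over $P_H$ is $\sim0$.

For $a^2=0$, the induction hypothesis gives $Q_\lambda\sim0$ with respect to $O(E)$. Denote by $M_G$ the quotient of a $G$-module $M$ by all differences $p-hp$ with $h\in G$. Translating every $b$ to the origin, we see that the image of $P_H$ in $\big(\bigoplus\cP(E)\big)_G$ is zero. The homology sequence of (\ref{seq}) contains the exact piece
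\[
H_1(G,\cP(E))\to\cP(H)_G\to\Big(\bigoplus\cP(E)\Big)_G .
\]
The first group vanishes by Lemma~\ref{lemH} of Appendix A. Hence $P_H$ is zero in $\cP(H)_G$, and its cone is $\sim0$ as well.
\end{proof}

\subsection{The completeness theorem}

\begin{theorem}\label{thm2}
Every $\CC(D)$-linear relation among one-loop integrals $I_Y(D+2k;\nu)$ whose Gram forms have rank at most four is derivable. Besides the given families and their subfamilies, the derivation uses only finitely many auxiliary families with at most six propagators and Gram rank at most four. If the given momenta lie in Minkowski space, the auxiliary momenta can be chosen there too.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemred} we may assume that the relation is $\sum_ac_a(D)J_{Y_a}=0$ with fundamental $Y_a$. By Theorem~\ref{thm1} it is equivalent to
\begin{equation}
\sum_ac_aW(Y_a)=0.\label{Wrel}
\end{equation}
The sums $W(Y_a)$ do not depend on $D$. Expanding the $c_a(D)$ in a basis over $\CC$, we may take the $c_a$ constant. By Proposition~\ref{propW}, Eq.~(\ref{Wrel}) splits further according to $n$, $\rho$ and the signature. We may therefore assume that all $Y_a$ are simplices $\sigma_a$ in one space $X$, with one value of $\rho$. Put
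\[
P=\sum_a\frac{c_a}{n!\,{\rm vol}(\sigma_a)}\,1_{\sigma_a}\in\cP(X).
\]
Then $\widehat P=0$ by (\ref{dec}), (\ref{simplex}) and (\ref{Wrel}).

We use the following presentation of $\cP(X)$ \cite[Theorem 2.10]{dupont}. Its generators are the ordered tuples $(x_0,\dots,x_n)$, each standing for the indicator function of its convex hull times the sign of its orientation. Its relations say that affinely dependent tuples vanish, and that
\begin{equation}
\sum_{i=0}^{n+1}(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_{n+1})=0\label{bdry}
\end{equation}
for any $n+2$ points, the hat denoting omission. Assign to a generator the formal symbol
\[
\Phi(x_0,\dots,x_n)=\det(x_1-x_0,\dots,x_n-x_0)\,J_Y,
\]
with $Y$ as in (\ref{points}). Affinely dependent tuples are sent to zero.

The left-hand side of (\ref{bdry}) is sent to $\sum_iz_iJ_{Y^{(i)}}$, where $Y$ is now the family of all $n+2\leq6$ points and the $z_i$ are the signed determinants. By Cramer's rule, $\sum z_i=0$ and $\sum z_ix_i=0$, so $Yz=0$. This combination is therefore the derivable relation (\ref{R3}) with $C=z_0=0$ and unit powers.

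Thus $\Phi$ is a well-defined linear map from $\cP(X)$ to the formal symbols modulo these relations. It is invariant under $O(X)$, since $Y_{ij}$ and volumes are invariant. Proposition~\ref{propP} now gives $\Phi(P)=0$, which says that $\sum_ac_aJ_{Y_a}=0$ is derivable. All auxiliary momenta lie in $X$, which is isometric to the span of the differences $r_i-r_j$ of $Y_a$.
\end{proof}

The relation with $C=z_0=0$ was used in Ref.~\cite{dn} to treat exceptional kinematics. Applied to a family with one added propagator, it is Tarasov's functional equation \cite{tar15,tar22}. The proof shows that this equation accounts for every dependence left after the reduction of Lemma~\ref{lemred}.

Sometimes no auxiliary family is needed. If the inequivalent fundamental subfamilies of a family have distinct pairs $(n,\rho)$, their integrals are nonzero and share no word. They are then independent, and the relations of that family and its subfamilies are already complete.

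\section{Conclusion}

Every dimensionally regulated one-loop integral with real kinematics has a unique expansion in the chain functions (\ref{Z}). It is obtained from the usual recursion relations and Eq.~(\ref{W}), with no limiting procedure at exceptional kinematics. Uniqueness gives a finite algebraic test for any linear identity, and shows that the determinant criterion for removing a propagator is sharp. For four-dimensional momenta, all such identities follow from IBP and dimension shifts.

The results concern linear relations that are exact in $D$ and have rational coefficients. They do not classify identities that hold only to a finite order in $D-4$, or identities with other coefficients, such as ratios of $\Gamma$-functions. The auxiliary propagators may have nonzero, even negative, squared masses when the original ones are massless. The restriction to four dimensions in Theorem~\ref{thm2} enters through Lemma~\ref{lemH}, while Theorem~\ref{thm1} and Corollary~\ref{cor} hold without it.

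\section*{Appendix A}

Here we prove the vanishing statement used in Sec.~6. The methods are the standard ones of scissors congruence theory \cite{dupont,ds}, and we claim no priority for the statement itself. For Euclidean $E$ the group in question is a complexified higher scissors congruence group, and the case $\dim E=1$ is contained in Ref.~\cite{malk}. All groups are discrete. For the general facts on group homology see Ref.~\cite{brown}.

\begin{lemma}\label{lemH}
Let $E$ be a real vector space of dimension at most two with a nondegenerate scalar product, and let $G=E\rtimes O(E)$. Then $H_1(G,\cP(E))=0$.
\end{lemma}

It suffices to prove this with rational instead of complex coefficients. We use three facts.

(a) If a central element of a group acts on a rational module as a scalar different from $1$, all homology groups vanish. The reason is that a central element acts trivially on homology.

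(b) Let a group $K$ act linearly on a real vector space $T$, and let $\chi$ be a character of $K$ with values $\pm1$. Let $B$ be the space of formal rational combinations of points of $T$ with total coefficient zero, twisted by $\chi$. Then $H_j(T\rtimes K,B)=0$ provided that
\begin{equation}
H_p(K,\Lambda^q_\QQ T\otimes\chi)=0\qquad\mbox{for }p+q=j+1,\ q\ge1.\label{crit}
\end{equation}
Indeed, $K$ is a retract of $T\rtimes K$. Shapiro's lemma and the homology sequence therefore identify $H_j(T\rtimes K,B)$ with $H_{j+1}(T\rtimes K,\chi)/H_{j+1}(K,\chi)$. By the Hochschild--Serre spectral sequence, this quotient is built from subquotients of the groups (\ref{crit}).

(c) Let $k$ be a field of characteristic zero generated by a subgroup $U\subset k^\times$. Let $u\in U$ act on $k\otimes_\QQ k$ as multiplication by $u\otimes u^{-1}$. Then the product map induces an injection
\[
H_1(U,k\otimes_\QQ k)\to H_1(U,k)=U\otimes_\ZZ k .
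\]

To prove (c), we may assume that $U$ is finitely generated, since homology commutes with direct limits. Then $k\otimes_\QQ k$ is a regular Noetherian ring. The elements $u\otimes u^{-1}-1$ generate the kernel $\mathfrak m$ of the product map, because modulo these elements the two embeddings of $k$ agree on $U$, and hence everywhere. The homology is annihilated by $\mathfrak m$, so we may localize at $\mathfrak m$.

The torsion of $U$ acts trivially on the resulting regular local ring and can be ignored. For the free part $\ZZ^d$, the homology is the Koszul homology of $d$ generators of $\mathfrak m$. After an invertible linear change, these generators consist of a regular sequence of some length $h$ generating $\mathfrak m$, followed by $d-h$ zeros. The map on $H_1$ is then the inclusion $k^{d-h}\subset k^d$. This proves (c).

\begin{proof}[Proof of Lemma~\ref{lemH}]
The case $\dim E=0$ is trivial. In the other cases take $T=E$, $K=O(E)$ and $\chi=\det$ in (b).

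For $\dim E=1$, taking end points identifies $\cP(E)$ with $B$. We apply (b) with $j=1$. Since $K$ is finite, only $(p,q)=(0,2)$ can contribute. There the reflection acts as $-1$, and (a) applies.

For $\dim E=2$, let $S$ be the space of rational combinations of oriented segments modulo subdivision, twisted by $\det$. Every closed polygonal chain bounds a unique element of $\cP(E)$, so taking boundaries gives an exact sequence
\[
0\to\cP(E)\to S\to B\to0 .
\]
The module $S$ is a direct sum over the lines in $E$. By Shapiro's lemma its homology is computed from the stabilizers of these lines. For a non-null line, the reflection in the line is central in the stabilizer and acts as $-1$, so (a) applies. For a null line, the stabilizer is $\RR\rtimes\RR^\times$, and the module is the one in (b) with $T=\RR$ and trivial $\chi$. The element $2\in\RR^\times$ acts on $\Lambda_\QQ^q\RR$ as $2^q$, so (\ref{crit}) holds for every $j$.

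Thus $S$ has no homology, and $H_1(G,\cP(E))\cong H_2(G,B)$. We apply (b) with $j=2$. The terms with odd $q$ vanish by (a), applied to $-1\in O(E)$. It remains to show that
\begin{equation}
H_1(O(E),\Lambda^2_\QQ E\otimes\det)=0.\label{last}
\end{equation}

Let $U=SO(E)$. We claim that the area form $\Lambda^2_\QQ E\to\RR$ induces an injection of $H_1(U,\Lambda^2_\QQ E)$ into $U\otimes_\ZZ\RR$.

If $E$ is definite, identify it with $\CC$ and $U$ with the unit circle, which generates $\CC$ as a field. The map $a\wedge b\mapsto a\otimes\bar b-b\otimes\bar a$ embeds $\Lambda^2_\QQ E$ as a direct summand of the module in (c). On this summand the product map is a nonzero multiple of the area form, and the claim follows.

If $E$ is indefinite, light-cone coordinates give $E=\RR\oplus\RR$, with $U=\RR^\times$ acting by $(u,u^{-1})$. Then
\[
\Lambda^2_\QQ E=\Lambda_\QQ^2\RR\oplus\Lambda_\QQ^2\RR\oplus(\RR\otimes_\QQ\RR).
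\]
The first two summands have no homology, by (a) with $u=2$. On the third, the area form is the product map, and (c) applies.

Finally, a reflection inverts $U$ and reverses area, so it acts trivially on $U\otimes_\ZZ\RR$. By the claim, it acts as $-1$ on $H_1(U,\Lambda^2_\QQ E\otimes\det)$. Since $U$ has index two, the group in (\ref{last}) is the space of coinvariants of this action. It is therefore zero.
\end{proof}

\section*{Appendix B}

We illustrate the normal form with two examples.

\medskip\noindent
\underline{A triangle with two light-like legs}

\smallskip\noindent
Let $m_1^2=m_2^2=a$ and $m_3^2=b\ne a$. Let $(r_1-r_3)^2=(r_2-r_3)^2=0$ and $(r_1-r_2)^2=s\ne0$. With $\zeta=(a-b)/s$, the solution of (\ref{centre}) is
\[
z=(\zeta,\zeta,1-2\zeta),\qquad\rho=b+\zeta^2s .
\]
The index $3$ belongs to Case A, unless $z_3=0$. The indices $1$ and $2$ belong to Case B, with $v^{(1)}=2(0,1,-1)/(a-b)$ and $v^{(2)}=2(1,0,-1)/(a-b)$. Equation (\ref{W}) gives
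\begin{equation}
J_Y=\frac{1-2\zeta}{4}\,Z_{(\rho,\,a-s/4,\,a)}+\frac1s\left[Z_{(\rho;\,b)}-Z_{(\rho;\,a)}\right].
\end{equation}
As a check, the two terms contribute $\frac12-\zeta$ and $\zeta$ to $g_Y(0)$. Their sum is the volume of $\Delta$.

\medskip\noindent
\underline{Massless boxes with two opposite light-like legs}

\smallskip\noindent
Here $F=-t\,y_1y_3-s\,y_2y_4-p_2^2\,y_1y_2-p_4^2\,y_3y_4$. Assume that $\Sigma=s+t-p_2^2-p_4^2$ and $st-p_2^2p_4^2$ are nonzero. Then
\[
\rho=-\frac{st-p_2^2p_4^2}{4\Sigma},\qquad z=\frac{1}{2\Sigma}\left(s-p_4^2,\ t-p_4^2,\ s-p_2^2,\ t-p_2^2\right).
\]
Every triangle with $z_i\ne0$ is regular and has vanishing Cayley determinant. Put $b(a)=\frac a8Z_{(\rho,\,0,\,-a/4,\,0)}$ for $a\neq0$, and $b(0)=0$. Equation (\ref{W}) gives
\begin{equation}
\Sigma\,J_Y=b(s)+b(t)-b(p_2^2)-b(p_4^2).\label{box}
\end{equation}
This covers the zero-mass, one-mass and opposite two-mass boxes in the fundamental set of Ref.~\cite{dn}, and has the four-term structure familiar from their known expressions.

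Uniqueness also lets us exclude relations. Let $\xi(a)=1+a/(4\rho)$. For $p_2^2=0$ one has $\xi(s)\xi(t)=\xi(p_4^2)$. For a zero-mass box this product is $1$, so the coefficients in any combination of zero-mass boxes are symmetric under $\xi\to1/\xi$ at fixed $\rho$.

Now take a one-mass box with $st\ne0$ and $p_4^2\notin\{0,s,t,s+t\}$. The term $b(p_4^2)$ in (\ref{box}) cancels neither of the first two. Since $\xi(s)$ and $\xi(t)$ differ from $1$, the symmetry would force $\xi(s)\xi(t)=1$, that is, $p_4^2=0$. By Theorem~\ref{thm1}, such a box is not a $\CC(D)$-linear combination of zero-mass boxes and integrals with fewer propagators, whatever their kinematics.

\end{document}
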